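# The Outage Capacity of a Large Decentralized Wireless Network under Arbitrary Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine how much relaying can achieve in a large Poisson network with slow Rayleigh fading, when the transmitters do not know the fading on the links into the destinations. Sources have density $\lambda_s$ and destinations at distance $D$, and idle nodes of density $\lambda_{in}$ may relay in any causal manner. We show that the optimal outage probability has a threshold at the rate
$$\frac{\alpha}{2}\log\Big(\frac{\lambda_{in}}{\lambda_s}+\frac{1}{\lambda_sD^2}\Big),$$
up to a doubly logarithmic term, where $\alpha>2$ is the path loss exponent. Above the threshold almost every pair is in outage, for every code, relaying protocol and transmit power, even if all transmitters share all messages. Below it, decode-and-forward or direct transmission serves almost every pair. Optimal cooperation therefore replaces the link distance by the distance to the nearest idle node, and can do no more. The converse rests on an entropy inequality for dependent inputs, applied at a sequence of spatial scales.

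**Index Terms**—Cooperative communication, interference, outage capacity, converse, decode and forward, Poisson point processes.

## I. Introduction

A relay helps its own destination and interferes with all the others. Altieri, Rey Vega, Piantanida and Galarza [1] studied this balance in a Poisson network in which each source may use one nearby decode-and-forward (DF) relay. They found that at high reliability all relays or none should be active, and that the gain over direct transmission (DT) can be much smaller than for an isolated relay channel. They asked what could be obtained with amplify-and-forward, compress-and-forward, several relays per source, better medium access, or the decoding of interferers.

Analyzing these protocols one at a time cannot show that no better one exists. The cut-set bound does not help either. It lets the receivers on one side of a cut pool their observations, so it grows without limit with the transmit power. What is needed is a converse that accounts for interference and remains valid when the signals of different nodes are dependent, as they are once relays forward what they hear.

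In this paper we prove such a converse, together with a strategy that matches it to first order. We keep the main assumptions of [1]: Poisson positions, power-law path loss, slow Rayleigh fading, and destinations that do not feed back their channels. We place no restriction on the codes or on the operations of the relays.

### A. Related Work

The basic relaying schemes are due to Cover and El Gamal [2] and were extended to networks in [3]. Outage and transmission capacity in Poisson networks [4], [5] are usually computed for a given scheme, with interference treated as noise. Baccelli, El Gamal and Tse [6] allow optimal decoding, but with point-to-point codes and without relays.

The scaling laws initiated in [7] do include general cooperation [8], and the capacity of a single pair with many relays is known to grow logarithmically in their number [9]. The information-theoretic upper bounds in [8], [9] are cut-set bounds.

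Lozano, Heath and Andrews [10] showed that cooperation cannot prevent the rates of a large network from saturating at high power. Their ceiling comes from a finite coherence time, which keeps the receivers from learning the channels. Here the channels are constant and the receivers know them perfectly.

Without channel-state information (CSI) at the transmitters, converses are classical when the receivers are statistically equivalent [11], which path loss rules out. The aligned image sets of Davoodi and Jafar [12] handle inequivalent receivers. That method assumes a bounded joint density of the fading over time, which excludes slow fading, and it leaves a gap that grows with the power. Constant channels are delicate: with finitely many possible states, alignment recovers degrees of freedom [13]. To our knowledge, no power-independent converse was available for arbitrary relaying with perfect receiver CSI.

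We borrow several ideas. Conditioning on a few observations to create approximate independence is the pinning method of [14], [15], and our selection rule is an entropy increment argument as in [16]. Lemma 4.1 is in the spirit of the sum–difference inequalities for entropy [17]. The achievable strategy combines the multihop routing of [7], the splitting of a message among neighbors used in [8], and backward decoding [18].

### B. Main Contributions

We determine the outage capacity of the network over all protocols, up to a doubly logarithmic term (Theorem 3.1). The central step is a converse for arbitrary node positions and arbitrarily dependent inputs (Theorem 4.1). It shows that, on average, a destination obtains little more than its nearest transmitter could deliver while the rest of the network interferes. As consequences, no protocol using the single relay of [1] improves on DT to first order, and a bounded amount of channel feedback does not move the threshold to first order.

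Section II describes the model and Section III states the main results. Section IV presents the converse, Section V the strategy, and Section VI some closing remarks. The proofs are in the appendices.

### Notation

Logarithms are natural and rates are in nats. We write $x^+=\max(x,0)$ and $\log^+x=(\log x)^+$. Differential entropy is $h(\cdot)$, and $\mathcal{CN}(0,\sigma^2)$ is the circular complex Gaussian law. The letter $c$ denotes positive constants that depend only on $\alpha$ and may change from line to line.

## II. General Considerations and Network Model

### A. The Model

The network is specified as follows.

- The sources form a homogeneous Poisson point process (PPP) of density $\lambda_s$ in $\mathbb R^2$. Each has a destination at distance $D$, in an independent uniform direction.
- The idle nodes form an independent PPP of density $\lambda_{in}\ge0$.
- We keep the idle nodes in the square $[0,L]^2$ and the pairs with both ends in it, and later let $L\to\infty$. The sources and idle nodes form the set $\mathcal T$ of transmitters. The destinations form the set $\mathcal D$.
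- At time $t=1,\dots,N$, node $u$ receives
$$y_u(t)=\sum_{v\in\mathcal T\setminus\{u\}}\|u-v\|^{-\alpha/2}\,\xi_{uv}X_v(t)+Z_u(t),\tag{1}$$
where $\alpha>2$. The fading coefficients $\xi_{uv}$ and noises $Z_u(t)$ are independent $\mathcal{CN}(0,1)$ variables. The fading does not change with time.
- Every transmitter satisfies $\sum_t\mathbb E|X_v(t)|^2\le NP$.

We choose the unit of length so that $\lambda_s=1$, and write $\lambda=\lambda_{in}/\lambda_s$. Then $P$ is the signal-to-noise ratio at the typical distance between sources, and $P\ge1$ is the interference-limited regime.

### B. Protocols and Outage

All nodes know the positions, the fading on every link that does not end at a destination, and a common random variable $\Omega$. Destination $u$ also knows its own coefficients $\xi_u=(\xi_{uv})_{v\in\mathcal T}$. Destinations do not transmit.

The source of $u$ has a message $W_u$, uniform on $\lceil e^{NR}\rceil$ values. The messages and $\Omega$ are independent. At time $t$, a node of $\mathcal T$ may send any function of what it knows, including everything it received before $t$. A *protocol* is a sequence of such encoders and decoders, one for each $N$.

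A pair is *served* if its error probability, given the positions and the fading, tends to zero as $N\to\infty$. The optimal outage probability is
$$\mathbb P_{\rm out}(R,L)=1-\sup_{\text{protocols}}\frac{\mathbb E[\text{number of served pairs}]}{L^2}.$$

**Remark 2.1.** Apart from the power constraint, the converse uses one property of a protocol: the messages and inputs are independent of the fading and noise at the destinations. It therefore also holds if all transmitters know all messages and act as one array.

## III. The Outage Probability of the Network

Define
$$\nu=16+\frac{\lambda_{in}}{\lambda_s}+\frac1{\lambda_sD^2},\qquad R^*=\frac\alpha2\log\nu.\tag{2}$$
The constant 16 only ensures that $\log\log\nu>1$.

**Theorem 3.1 (Outage threshold).** There is a constant $c=c(\alpha)$ such that the following holds whenever $\lambda_sD^2\le1$.

(i) For every $P$ and every $R>R^*$,
$$\liminf_{L\to\infty}\mathbb P_{\rm out}(R,L)\ge1-\frac{c\log\log\nu}{R-R^*}.\tag{3}$$

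(ii) For every $P\ge1$ and every $0<R\le R^*-c\log\log\nu$,
$$\limsup_{L\to\infty}\mathbb P_{\rm out}(R,L)\le\frac{c}{\log\nu}.$$

*Proof:* See Appendix D. ∎

Hence, for any fixed outage constraint $\epsilon\in(0,1)$, the largest feasible rate is
$$R^*+O_{\alpha,\epsilon}(\log\log\nu),$$
uniformly in $P\ge1$. Equivalently, at a large rate $R$ the largest feasible source density is
$$(\lambda_{in}+D^{-2})\,e^{-2R/\alpha},$$
up to factors polynomial in $R$. DT attains the order $D^{-2}e^{-2R/\alpha}$ [4], [5]. Up to those factors, cooperation multiplies the transmission capacity by $1+\lambda_{in}D^2$.

The gain requires relays close to the destination, as the next result shows.

**Corollary 3.1 (One relay per source).** Suppose that, as in [1], only the sources and one relay per source may transmit. Let the relay position be an independent mark, distributed as the nearest idle node in a cone with apex at the source. Then, for any $\lambda_{in}$, any cone aperture and any relay operations, (3) holds with $\nu=16+1/(\lambda_sD^2)$.

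*Proof:* See Appendix D. ∎

This is the threshold of DT. The limited gains found in [1] are thus not caused by the choice of DF or of the activation rule.

**Corollary 3.2 (Limited feedback).** Suppose that before transmission each destination reports $\beta$ bits about $\xi_u$ to all nodes, over an ideal link. Then, for $\lambda_sD^2\le1$, every $P$ and every $R>R^*$,
$$\liminf_{L\to\infty}\mathbb P_{\rm out}(R,L)\ge1-c\left(\frac{2^\beta\log\log\nu}{R-R^*}\right)^{1/2}.$$

*Proof:* See Appendix D. ∎

## IV. Limits of Cooperation

In this section $\mathcal T$ and $\mathcal D$ are arbitrary disjoint, nonempty, finite subsets of $[0,L]^2$. The inputs $X=(X_v(t))$ may have any joint law with the independent variables $(W_u)$ and $\Omega$. We require only the power constraint and the independence in Remark 2.1.

Let $i_u$ be the value of $N^{-1}I(W_u;y_u\mid\Omega)$ when $\xi_u$ is held fixed. It is a random variable through $\xi_u$. Let $\delta_u$ be the distance from $u$ to the nearest transmitter, and put
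$$a_u=\alpha\log^+\frac1{\delta_u},\qquad b=\log(e+P|\mathcal T|).$$

**Theorem 4.1 (Converse for dependent inputs).** There are constants $r_0$ and $c$, depending only on $\alpha$, with the following property. For every block length $N$, every integer $r\ge r_0$ and every $L\ge\max(r,b^4)$,
$$\sum_{u\in\mathcal D}\mathbb E\,(i_u-a_u)^+\le c\Big(L^2+|\mathcal D|\log r+\frac1r\sum_{u\in\mathcal D}a_u\Big).\tag{4}$$

*Proof:* See Appendix B. ∎

The power does not appear in (4). It enters only through the required network size, which is polylogarithmic in $P$.

The proof uses fictitious receivers. A *profile* is a function $g:\mathcal T\cup\{0\}\to(0,\infty)$. A *probe* with profile $g$ is a pair $Y=(\phi,y)$, where
$$y(t)=\sum_{v\in\mathcal T}\phi_vX_v(t)+z(t),\qquad\phi_v\sim\mathcal{CN}(0,g(v)),\quad z(t)\sim\mathcal{CN}(0,g(0)),$$
and the $\phi_v$ and $z(t)$ are independent. A probe is *fresh* if its coefficients and noise are independent of all other variables under discussion. Destination $u$ is a probe with profile $g_u(v)=\|u-v\|^{-\alpha}$, $g_u(0)=1$.

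Multiplying a profile by a constant only rescales the probe. We therefore compare profiles by Hilbert's projective distance
$$\Delta(g,g')=\log\max_v\frac{g(v)}{g'(v)}-\log\min_v\frac{g(v)}{g'(v)},$$
where $v$ ranges over $\mathcal T\cup\{0\}$. It satisfies the triangle inequality.

For random variables $T,U$ and a fresh probe $Y$, let $i(T;Y\mid U)$ be the value of $N^{-1}I(T;y\mid U)$ when $\phi$ is held fixed. Its mean is $N^{-1}I(T;Y\mid U)$.

**Lemma 4.1 (Comparison of probes).** Let $g,\bar g$ be profiles and $\Delta=\Delta(g,\bar g)$. There are four profiles, whose distances to $\bar g$ sum to at most $2\Delta+2$, with the following property. Let $Q$ consist of four fresh probes with these profiles, and let $Y,\bar Y$ be fresh probes with profiles $g,\bar g$. Then for any $T$ and $U$,
$$\mathbb E\big(i(T;Y\mid U)-\Delta\big)^+\le8+\frac{11}{N}\,I(T,Q;\bar Y\mid U).\tag{5}$$

*Proof:* See Appendix A. ∎

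Thus, if the reference probe $\bar Y$ is nearly independent of $T$ and of a few other probes, then no receiver with comparable mean gains learns much about $T$. In a network, $\bar Y$ represents the aggregate field of the surrounding transmitters.

Relaying can destroy this independence. A genie restores it by revealing a few probes and messages in each square of side $r,r^2,r^4,\dots$. By Lemma 4.1, the independence created at one scale limits what has to be revealed at the next smaller one. The factor $\log P$ is paid only at the largest scale, where many users share it.

**Remark 4.1.** The proofs do not use the constancy of the fading. Theorem 4.1 holds unchanged if the $\xi_{uv}(\cdot)$ are independent copies of any unit-variance circular Gaussian process, provided the probes are given the same time correlation. It therefore covers block fading and fast fading as well.

## V. An Optimal Relaying Strategy

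When $D^{-2}>\lambda$, DT already attains part (ii) of Theorem 3.1. Otherwise we use the idle nodes as follows.

Each transmission block has a long *access phase* and a short *transport phase*. In the access phase, every source broadcasts a new message to a small group of nearby *entry relays*. At the same time, a group of *exit relays* near its destination delivers an earlier message. All these links are only slightly longer than $\lambda^{-1/2}$, while the interference comes from distances of nearly unit order.

In the transport phase, the message is split into shares, which move from the entry relays to the exit relays along parallel multihop lanes. Dense relays can support many lanes, so this phase takes a vanishing fraction of the time. This is why the number of hops does not affect the leading term.

**Theorem 5.1 (Achievability).** There are constants $\lambda_0$ and $c$, depending only on $\alpha$, with the following property. If $\lambda\ge\lambda_0$, $D\le1$, $P\ge1$ and
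$$0<R\le\frac\alpha2\log\lambda-c\log\log\lambda,$$
then $\limsup_{L\to\infty}\mathbb P_{\rm out}(R,L)\le c/\log\lambda$.

*Proof:* See Appendix C. ∎

## VI. Summary and Final Remarks

We have located the outage threshold of a large Poisson network over all relaying protocols. With silent destinations, the network remains interference-limited however its transmitters cooperate. The best rate is that of a direct link whose length is the smaller of $D$ and the spacing of the nodes, and DT or DF attains it to first order.

Three questions remain open. The first is whether the $\log\log\nu$ window can be reduced to a constant. The second concerns outage probabilities that vanish at a fixed $\nu$, for which our converse gives no information. The third is unlimited feedback. Destinations that transmit freely can reveal constant channels to any precision, and our argument does not apply to that case.

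## Appendix

### A. Proof of Lemma 4.1

Rescale $\bar g$ so that $2\bar g\le g\le A\bar g$, where $A=2e^\Delta$. Let $Q=(Q_0,Q_1,Q_2,Q_3)$ have the profiles
$$g-\bar g,\qquad g,\qquad 2A\bar g-g,\qquad A\bar g.$$
Their distances to $\bar g$ are at most $\Delta+\log2$, $\Delta$, $\log2$ and $0$, so they sum to at most $2\Delta+2$. Put $\iota=N^{-1}I(T,Q;\bar Y\mid U)$.

For a probe $S$ with output $s$, let $F(S)=N^{-1}h(s\mid U)$ and $F(S\mid T)=N^{-1}h(s\mid T,U)$. These are evaluated with the coefficients of all fresh probes held fixed, and expectations are over those coefficients. They are integrable because of the noise and the power constraint. Let $H=\mathbb EF(\bar Y)$. We use three facts.

1. If $S$ has profile $t\bar g$, then $F(S)$ is distributed as $F(\bar Y)+\log t$.
2. The sum or difference of two independent fresh probes is a probe whose profile is the sum of their profiles.
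3. Let $S$ be a fresh probe with profile proportional to $\bar g$. Given $U$ and the coefficients, consider its normalized mutual information with any part of $(T,Q)$, or with a copy of that part using other fresh probes. This quantity is nonnegative and has mean at most $\iota$. We call it an *error term*.

*Step 1: concentration.* Let $\bar Y,\bar Y'$ be independent fresh probes with profile $\bar g$. Conditioning on one summand gives
$$F(\bar Y+\bar Y')\ge\max\{F(\bar Y),F(\bar Y')\}-e_0,$$
where $e_0$ is their normalized mutual information. This is an error term, because $\bar Y'$ is a rescaled copy of $Q_3$.

The left side has mean $H+\log2$. Hence $\mathbb E\max\{F(\bar Y),F(\bar Y')\}\le H+\log2+\iota$, and
$$\mathbb E|F(\bar Y)-H|\le\mathbb E|F(\bar Y)-F(\bar Y')|\le2(\log2+\iota)=:\sigma.\tag{6}$$
By fact 1, the same deviation bound holds for every probe with profile proportional to $\bar g$.

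*Step 2: lower bound.* Realize $Y$ as $\bar Y+Q_0$. Then
$$F(Y\mid T)\ge F(\bar Y\mid T,Q_0)=F(\bar Y)-e_1,$$
where $e_1$ is an error term. By (6),
$$\mathbb E\big(H-F(Y\mid T)\big)^+\le\sigma+\iota.\tag{7}$$

*Step 3: upper bound.* Let $Q_4$ be another fresh probe with profile $A\bar g$, and set
$$S_1=Q_1+Q_3,\qquad S_2=Q_2+Q_4.$$
Both $S_1+S_2$ and $S_1-S_2$ have profile $4A\bar g$. The map $(s_1,s_2)\mapsto(s_1+s_2,s_1-s_2)$ increases entropy by $\log4$ per complex time sample. Therefore
$$\begin{aligned}F(S_1+S_2)+F(S_1-S_2)-\log4&\ge F(S_1)+F(S_2\mid S_1)\\&\ge F(Q_1\mid Q_3)+F(Q_4\mid Q_1,Q_2,Q_3)\\&=F(Q_1)+F(Q_4)-e_2-e_3,\end{aligned}$$
where $e_2,e_3$ are error terms.

The variables $F(S_1\pm S_2)$ have mean $H+\log4A$, and $F(Q_4)$ has mean $H+\log A$. Apply (6) to these three variables. Since $Q_1$ is a copy of $Y$, we obtain
$$\mathbb E\big(F(Y)-H-\log4A\big)^+\le3\sigma+2\iota.\tag{8}$$

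Finally, $i(T;Y\mid U)=F(Y)-F(Y\mid T)$ and $\log4A=\Delta+3\log2$. Adding (7) and (8) gives
$$\mathbb E\big(i(T;Y\mid U)-\Delta\big)^+\le3\log2+4\sigma+3\iota=11\log2+11\iota,$$
which implies (5). ∎

### B. Proof of Theorem 4.1

Let $x_u=\mathbb E(i_u-a_u)^+$. These are finite numbers determined by the code. We take $r_0\ge77$ and enlarge it below as needed.

*1) Blocks and reference profiles.* Put $r_1=r$ and $r_{l+1}=r_l^2$. Stop at the first level for which $r_l\ge b^2$, and call it the top level. Its side is at most $\max(r,b^4)\le L$.

Cover $[0,L]^2$ by nested square grids of sides $r_l$, using at most $4L^2/r_l^2$ *blocks* at level $l$. For a level-$l$ block $B$ with center $o_B$, define
$$g_B(v)=(r_l+\|v-o_B\|)^{-\alpha},\qquad g_B(0)=1.$$
If $B'$ is the parent of $B$, the triangle inequality gives $g_{B'}\le g_B\le(2r_l)^\alpha g_{B'}$. If $u$ lies in a level-1 block $B$, it gives $g_B\le g_u\le(1+2r/\delta_u)^\alpha g_B$. Hence
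$$\Delta(g_B,g_{B'})\le\alpha\log(2r_l),\qquad\Delta(g_u,g_B)\le a_u+\alpha\log(3r).\tag{9}$$

The Gaussian bound on entropy and Jensen's inequality show that, for a fresh probe $Y$ with profile $g$ and any $T,U$,
$$\frac1NI(T;Y\mid U)\le\log\Big(1+\frac{P}{g(0)}\sum_{v\in\mathcal T}g(v)\Big)\le b+\Delta(g,g_B).\tag{10}$$

*2) The genie.* A *bundle* $T$ for $B$ consists of some messages $W_u$ with $u\in B$, and finitely many fresh probes $q$ with profiles $g_q$. Its cost is
$$\kappa_B(T)=\sum_{W_u\in T}x_u+\sum_{q\in T}\big(1+\Delta(g_q,g_B)\big).$$
Write $\iota_B(T\mid U)=N^{-1}I(T;\bar Y\mid U)$, where $\bar Y$ is a fresh probe with profile $g_B$.

We assign side information $U_B$ to each block, from the top down. For a top block let $U_B=\Omega$. Given $U_B$, choose a bundle $T_B$ for which
$$r_l\,\iota_B(T\mid U_B)-\kappa_B(T)$$
is within 1 of its supremum. The supremum is finite by (10). Put $U_B^+=(U_B,T_B)$, and let $U_B^+$ be the side information of every child of $B$.

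Write $\gamma_B=\kappa_B(T_B)$. Comparing $T_B$ with the empty bundle gives
$$\gamma_B\le r_l\,\iota_B(T_B\mid U_B)+1.\tag{11}$$
Comparing it with $(T_B,T)$ and using the chain rule gives, for every further bundle $T$,
$$\iota_B(T\mid U_B^+)\le\frac{\kappa_B(T)+1}{r_l}.$$

We now apply Lemma 4.1 with $\bar g=g_B$. Its four probes cost at most $2\Delta+6$. So for every bundle $T$ for $B$ and every fresh probe $Y$ with profile $g$, writing $\Delta=\Delta(g,g_B)$,
$$\mathbb E\big(i(T;Y\mid U_B^+)-\Delta\big)^+\le8+\frac{11}{r_l}\big(\kappa_B(T)+2\Delta+7\big).\tag{12}$$
Since $r_l\ge77$, this implies
$$\frac1NI(T;Y\mid U_B^+)\le2\Delta+9+\frac{11}{r_l}\kappa_B(T).\tag{13}$$

*3) What the genie reveals.* Let $W_B$ denote all the messages of $B$, and let $x_B=\sum_{u\in B}x_u$. Let $q_1,\dots,q_n$ be the probes in $T_B$, so that $n\le\gamma_B$. Define
$$\Lambda_B=\frac1N\sum_{j=1}^nI(W_B,q_1,\dots,q_{j-1};q_j\mid U_B).$$

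For a top block, (10) and (11) give $\gamma_B\le2r_lb$ and $\Lambda_B\le b\gamma_B$. Since $b^2\le r_l$,
$$\gamma_B+\Lambda_B\le4r_l^2.\tag{14}$$

Now let $B$ be a level-$l$ block with parent $B'$. A bundle $T$ for $B$ is also a bundle for $B'$, and (9) gives
$$\kappa_{B'}(T)\le\big(1+\alpha\log(2r_l)\big)\kappa_B(T).$$
Apply (13) to $B'$, whose side is $r_l^2$ and for which $U_{B'}^+=U_B$. We obtain
$$\frac1NI(T;Y\mid U_B)\le2\Delta(g,g_B)+c\log r_l+\frac{c\log r_l}{r_l^2}\kappa_B(T).\tag{15}$$

Taking $T=T_B$ and $g=g_B$ in (15), and substituting in (11), gives
$$\gamma_B\le c\,r_l\log r_l+\frac{c\log r_l}{r_l}\gamma_B.$$
For $r_0$ large, it follows that $\gamma_B\le c\,r_l\log r_l$.

Next apply (15) to each term of $\Lambda_B$. The bundle $(W_B,q_1,\dots,q_{j-1})$ costs at most $x_B+\gamma_B$, and the distances $\Delta(g_{q_j},g_B)$ sum to at most $\gamma_B$. Hence
$$\gamma_B+\Lambda_B\le c\,r_l\log^2r_l+\frac{c\log^2r_l}{r_l}\,x_B.\tag{16}$$

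The series $\sum_l(\log^2r_l)/r_l$ tends to zero as $r\to\infty$. Summing (14) and (16) over all blocks therefore gives, for $r_0$ large,
$$\sum_B(\gamma_B+\Lambda_B)\le cL^2+\frac14\sum_ux_u.\tag{17}$$

*4) Information about the remaining messages.* Let $V_B$ be the messages of $B$ that do not occur in $U_B$. Let $M_B$ be the messages in $T_B$, and put $V_B^+=V_B\setminus M_B$. Since the messages are independent,
$$I(V_B^+;U_B,M_B)=I(V_B^+;U_B\mid M_B\cap V_B)\le I(V_B;U_B).$$
By the chain rule, the probes of $T_B$ add at most $N\Lambda_B$. Thus
$$I(V_B^+;U_B^+)\le I(V_B;U_B)+N\Lambda_B.\tag{18}$$

For independent variables $V_j$ one has $\sum_jI(V_j;U)\le I((V_j)_j;U)$. We apply this to the partition of $V_B^+$ among the children of $B$, and at level 1 to its individual messages. At the top level, $I(V_B;U_B)=0$.

Call $u$ *revealed* if $W_u$ belongs to some $T_B$, and let $B(u)$ be its level-1 block. Iterating (18) gives the first of the two bounds
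$$\frac1N\sum_{u\text{ not revealed}}I(W_u;U^+_{B(u)})\le\sum_B\Lambda_B,\qquad\sum_{u\text{ revealed}}x_u\le\sum_B\gamma_B.\tag{19}$$
The second follows from the definition of the cost.

*5) Conclusion.* Let $u$ be unrevealed and put $U=U^+_{B(u)}$. The actual observation $Y_u$ of destination $u$ is a fresh probe with respect to $(W_u,U)$, and $U$ contains $\Omega$. For every value of $\xi_u$,
$$i_u\le\frac1NI(W_u;U)+i(W_u;Y_u\mid U).$$
Apply (12) with $T=W_u$, which costs $x_u$, and use (9). This yields
$$x_u\le\frac1NI(W_u;U)+c\log r+\frac{22}{r}a_u+\frac{11}{r}x_u.$$

Sum over the unrevealed destinations and add the revealed ones. By (17), (19) and $11/r\le1/4$,
$$\sum_ux_u\le\frac12\sum_ux_u+c\Big(L^2+|\mathcal D|\log r+\frac1r\sum_ua_u\Big).$$
This proves (4). ∎

### C. Proof of Theorem 5.1

Set
$$\ell=\lceil\log\lambda\rceil,\qquad s=\frac{\ell}{\sqrt\lambda},\qquad m=\ell^6,\qquad\rho=3ms.$$
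We take $\lambda_0$ large enough for all the estimates below. In particular, $8\rho\le1/\ell$. Divide the plane into square cells of side $s$, each containing on average $\ell^2$ idle nodes.

We show that a typical pair fails with probability $O(1/\ell)$. Pairs whose source is within distance 4 of the boundary are discarded. Their fraction vanishes as $L\to\infty$.

*1) Isolation.* Give each pair an independent uniform color from $\{1,\dots,\ell\}$. The colors are drawn once, and some choice performs at least as well as the average. Call the source and destination the *terminals* of a pair. A pair is *isolated* if

- no other pair with source within distance 10 of its source has the same color, and
- no terminal of another pair is within distance $1/\ell$ of its terminals.

A typical pair fails to be isolated with probability $O(1/\ell)$.

*2) Lanes.* Join the cell of the source to the cell of the destination by a path of adjacent cells, first horizontal and then vertical. For $n=1,\dots,m$, lane $n$ is this path translated by $(n,n)$ cells.

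The horizontal parts of the lanes lie in distinct rows, and the vertical parts in distinct columns. All lanes stay within distance 2 of the source. Their first cells are within distance $\rho$ of the source, and their last cells are within distance $\rho$ of the destination.

Along each lane, choose one idle node per cell, in order. We require $|\xi|^2\ge1$ on the link from the previously chosen node, or from the source in the case of the first cell. The first and last nodes of a lane are its entry and exit relays.

At each step, the number of suitable nodes is Poisson with mean $\ell^2/e$. A pair needs at most $m(2/s+3)\le\lambda$ steps. So the selection fails with probability at most $\lambda e^{-\ell^2/e}\le1/\ell$.

An isolated pair whose selection succeeds is called *equipped*. The selection inspects only links from a source to nodes within distance $\rho$, and links between adjacent cells. None of the interfering links considered below is of these kinds. Their fading is therefore independent of the selection. We bound the interference as if all equipped pairs were transmitting.

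*3) Transport phase.* This phase occupies a fraction $1/\ell$ of each block and is divided into $2\ell^3$ equal slots. A slot specifies a color, a direction (horizontal or vertical), and the residues modulo $\ell$ of both coordinates of the transmitting cell. All hops that match these data transmit in that slot, with unit power.

Each cell has at most one transmitter in a slot. Indeed, equipped pairs of the same color have disjoint lanes, and the lanes of one pair leave a cell at most once in each direction.

The useful signal on a hop has power at least $(3s)^{-\alpha}$. Since $\alpha>2$, the path gains of the interferers sum to at most $c(\ell s)^{-\alpha}$. For a probability vector $(p_j)$, convexity gives
$$\mathbb E\exp\Big(\tfrac12\sum_jp_j|\xi_j|^2\Big)\le2.$$
Thus the interference exceeds $8\ell\cdot c(\ell s)^{-\alpha}$ with probability at most $2\lambda^{-4}$.

By a union bound, with probability $1-O(1/\ell)$ every hop of the pair has signal-to-interference-plus-noise ratio (SINR) at least 1. Each hop then supports the rate $(\log2)/(2\ell^4)$, averaged over the block. This exceeds $R/m$, because $R\le\alpha\ell/2$. So each lane can carry one of $m$ equal shares of the message, advancing one hop per block.

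*4) Access phase.* In block $k$, the source sends message $k$ with unit power. At the same time, each exit relay sends its share of message $k-J$ with power $1/m$. Here $J$ is the number of cells in a lane. All codebooks are independent and Gaussian, and are drawn using $\Omega$.

Each entry relay decodes every message of its pair in full. It therefore knows the signals of the pair's exit relays and subtracts them.

The destination decodes backward, with the source silent in the last $J$ blocks. When it processes block $k$, it already knows message $k$ and subtracts the source signal. It then decodes the shares of message $k-J$ over a multiple-access channel. The rate loss due to the $J$ extra blocks vanishes as the number of blocks grows.

It remains to bound the interference from other pairs. Each of their terminals accounts for total power at most 1, radiated from within distance $\rho$ of that terminal. It lies at distance at least $1/\ell\ge8\rho$ from the terminals of our pair. By Campbell's formula, the mean of this interference at an entry relay or at the destination is at most
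$$c\int_{\|z\|\ge1/\ell}\|z\|^{-\alpha}\,dz\le c\,\ell^{\alpha-2}.$$
By Markov's inequality and a union bound, it is at most $c\,m\ell^{\alpha-1}$ at all $m+1$ receivers, with probability $1-O(1/\ell)$.

With probability at least $1-1/\ell$, all $m$ links from the exit relays to the destination also satisfy $|\xi|^2\ge1/(m\ell)$. On these events, each link from the source to an entry relay, and each link from an exit relay to the destination, has SINR at least
$$\frac{\rho^{-\alpha}}{m^2\ell\,(1+c\,m\ell^{\alpha-1})}\ge\lambda^{\alpha/2}\ell^{-c}.$$
Here only the signals of other pairs count as interference.

The entry relays can thus decode at any rate below $\log(\lambda^{\alpha/2}\ell^{-c})$. The same sum rate, split equally, satisfies all the multiple-access constraints at the destination [19, Ch. 4]. The access phase occupies a fraction $1-1/\ell$ of the time, so every rate
$$R\le\frac\alpha2\log\lambda-c\log\ell$$
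is supported, after enlarging $c$.

*5) Activation.* A pair transmits only if it is equipped and the SINR conditions above hold at all its relays. These conditions involve no link into a destination, so the transmitters can check them. Silencing a pair only helps the others.

The relays of every active pair then decode with vanishing error probability. An active pair is served whenever the conditions at its destination hold. The total failure probability is $O(1/\ell)$. ∎

### D. Proofs of Theorem 3.1 and Its Corollaries

*1) Theorem 3.1(i).* Condition on the positions and on the fading of all links that do not end at a destination. Every protocol then satisfies the hypotheses of Theorem 4.1.

If $u$ is served, Fano's inequality gives $\liminf_Ni_u\ge R$. Moreover,
$$(R-R^*)\,\mathbf 1\{\liminf_Ni_u\ge R\}\le\liminf_N(i_u-a_u)^++(a_u-R^*)^+.$$
Take $r=\max(r_0,\lceil R^*\rceil)$. When $L\ge\max(r,b^4)$, Fatou's lemma and (4) give
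$$(R-R^*)\sum_u\mathbb P\{\liminf_Ni_u\ge R\}\le G,\tag{20}$$
where
$$G=c\Big(L^2+|\mathcal D|\log r+\frac1r\sum_ua_u\Big)+\sum_u(a_u-R^*)^+.$$
The quantity $G$ depends only on the positions.

For a typical destination, its own source is at distance $D\ge\nu^{-1/2}$. By Slivnyak's theorem, the other transmitters are contained in a PPP of density $1+\lambda\le\nu$. For $t>0$ we therefore have
$$\mathbb P\{a_u>R^*+t\}=\mathbb P\{\delta_u<\nu^{-1/2}e^{-t/\alpha}\}\le\pi e^{-2t/\alpha}.$$
It follows that $\mathbb E(a_u-R^*)^+\le c$, and hence $\mathbb EG\le cL^2\log\log\nu$.

For fixed $P$ and $\lambda$, the probability that $b^4>L$ tends to zero. That event contributes only $o(L^2)$ served pairs on average. Averaging (20) over the conditioning proves (3).

*2) Theorem 3.1(ii).* If $\nu$ is bounded, the claim is trivial for a large enough $c$. So assume that $\nu$ is large.

If $\lambda\ge D^{-2}$, then $\lambda\le\nu\le18\lambda$, and Theorem 5.1 applies.

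Otherwise $D^{-2}\le\nu\le18D^{-2}$, and we use DT with unit power. The Laplace transform of Poisson interference [4] bounds its outage probability by
$$(e^R-1)D^\alpha+c\,(e^R-1)^{2/\alpha}D^2.$$
This is at most $c/\log\nu$ whenever $e^R\le D^{-\alpha}(\log\nu)^{-\alpha/2}$. That condition holds for $R\le R^*-c\log\log\nu$. ∎

*3) Corollary 3.1.* It suffices to verify $\mathbb E(a_u-R^*)^+\le c$ for $\nu=16+D^{-2}$.

By the displacement theorem, the sources and the relays of the other pairs each form a PPP of unit density. They are handled as in part 1.

The distance from a source to its own relay has a Rayleigh density $f$, for any cone aperture and any $\lambda_{in}$. Every such density satisfies $xf(x)\le2/e$. Let $0<t\le1/2$. If the relay is within $tD$ of the destination, its distance from the source lies in $[(1-t)D,(1+t)D]$. This has probability at most $8t/e$. Hence the relay also contributes at most a constant to $\mathbb E(a_u-R^*)^+$. ∎

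*4) Corollary 3.2.* Condition as in part 1, and also on all the reports. The inputs are then independent of the destination fading.

Let $\pi_u$ be the probability of the report made by $u$. The conditional law of $\xi_u$ has density at most $1/\pi_u$ with respect to its Gaussian law. Inequality (20) holds under that Gaussian law, for the code selected by the reports.

Fix $\epsilon>0$. The destinations with $\pi_u\ge\epsilon2^{-\beta}$ contribute at most
$$\frac{2^\beta G}{\epsilon\,(R-R^*)}$$
served pairs in conditional expectation. Each destination makes a report with $\pi_u<\epsilon2^{-\beta}$ with probability at most $\epsilon$. The limiting density of served pairs is therefore at most
$$\epsilon+\frac{c\,2^\beta\log\log\nu}{\epsilon\,(R-R^*)}.$$
Optimizing over $\epsilon$ completes the proof. ∎
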